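\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hm}{\langle h\rangle}
\begin{document}
\title{Cycle exponents of growing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In simulations of growing networks, the mean cycle length scales with system
size as $N^\alpha$. We prove this law for networks that grow by attaching
detours to random edges. For triangle forming preferential attachment, a
variational principle gives $0.623\le\alpha\le0.6275$. This excludes the
exponent $\ln2/\ln3$ of the deterministic version of the rule, previously
reported to be the same. The exponent $\alpha$ can be tuned continuously at
fixed degree exponent $\gamma$, and local triangle forming rules realize every
pair with $0<\alpha<1$ and $2<\gamma<\infty$. In contrast, mixing triangle
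formation with any positive fraction of independent attachment gives $\alpha=1$.
\end{abstract}
\maketitle

Simple rules of growth reproduce many features of technological, biological and
social networks \cite{AlbertReview}. The best known is a power law
$P(k)\sim k^{-\gamma}$ in the distribution of degrees \cite{Barabasi99}. Since
degree is a local quantity, $\gamma$ can usually be calculated from a linear
rate equation.

Much less is known about {\em cycles}, the closed paths that repeat no vertex.
Their numbers have been estimated for short lengths in growing networks
\cite{Bianconi03} and for all lengths in random graphs with given degrees
\cite{Bianconi05,Marinari06}. Rozenfeld et al.\ \cite{Rozenfeld05} proposed that
cycle length is sharply peaked at a value $\hm\sim N^\alpha$, and found
$\alpha=\ln2/\ln3$ for the deterministic pseudo-fractal web. Klemm and Stadler
\cite{Klemm06} measured $\alpha$ for stochastic growth rules by Monte Carlo
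sampling. They concluded that $\gamma$ does not determine $\alpha$, that the
variance of the length grows like its mean, and that the stochastic version of
the web has the same $\alpha$ as the deterministic one. They asked whether
$\alpha$ is tunable or falls into universality classes.

A partial answer comes from the flower graphs \cite{Rozenfeld07}, in which all
edges are replaced simultaneously by two paths of lengths $u\le v$. There
$\gamma=1+\log_2(u+v)$ and $\alpha=\ln v/\ln(u+v)$, so that
$\alpha\ge(\gamma-2)/(\gamma-1)$. Diggans et al.\ \cite{Diggans20} interpolated
between flowers by random and mixed replacement and studied both exponents. For
the stochastic rules of Ref.\ \cite{Klemm06}, however, we know of no proof that
$\alpha$ exists. The explicit bound of Collevecchio et al.\ \cite{Collevecchio}
on binary subtrees of random ternary trees gives only $\alpha<0.9999$ for the
stochastic web. Results on Hamilton cycles under independent attachment
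\cite{Frieze,Acan} need many more than two edges per vertex.

Here we treat these questions analytically. We first relate the mean cycle
length to a longest path problem and test the relation on the pseudo-fractal
web. We then prove that $\alpha$ exists for a family of stochastic rules and
find which pairs $(\alpha,\gamma)$ occur. For the stochastic web we bound
$\alpha$ and obtain the width of the length distribution. Finally we turn to
independent attachment.

Let a graph have $N$ vertices and $\Omega$ cycles. We write $\hm$, $\sigma^2$ and
$h_{\max}$ for the mean, variance and maximum of their lengths, all cycles having
equal weight. Averages over the growth process are denoted by $\E$, and $C$ is a
constant that may change from line to line. At most $N^h$ cycles have length
$\le h$. Hence at least half of all cycles are longer than
$\ln(\Omega/2)/\ln N$, and
\begin{equation}\label{eq:entropy}
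\frac{\ln(\Omega/2)}{2\ln N}\le\hm\le h_{\max},\qquad
\ln\Omega\le h_{\max}\ln N .
\end{equation}
Each of our networks grows from a single edge. A {\em root path} is a path
between the two ends of that edge, and $L$ is the greatest length of a root
path. In a 2-connected graph, Menger's theorem joins the two ends to any cycle
by disjoint paths. Following the longer arc of the cycle gives
\begin{equation}\label{eq:menger}
h_{\max}\le 2L .
\end{equation}

As a test, consider the pseudo-fractal web (PF) \cite{Dorogovtsev02}, where every
edge receives a new triangle in every generation. Generation $g$ has
$N=(3^g+3)/2$ and $L=2^g$. A cycle of length $h$ in generation $g-1$ gives $2^h$
cycles in generation $g$, so $\log_2\Omega\ge2^{g-1}$ for $g\ge2$. Equations
(\ref{eq:entropy}) and (\ref{eq:menger}) return the known value
$\alpha=\ln2/\ln3=0.6309\ldots$

\begin{table}[b]
\caption{\label{tab}Measured and proved cycle exponents. The exact value for PF
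is from Ref.\ \cite{Rozenfeld05}.}
\begin{tabular}{|l|c|c|c|}
\hline
rule & $\gamma$ & $\alpha$, measured \cite{Klemm06} & $\alpha$, proved\\
\hline\hline
IH & $\infty$ & $1.010(4)$ & $1$\\ \hline
IP & $3$ & $0.969(5)$ & $1$\\ \hline
TP & $3$ & $0.644(9)$ & $[0.623,\,0.6275]$\\ \hline
PF & $1+\log_23$ & $0.635(1)$ & $0.6309\ldots$\\ \hline
\end{tabular}
\end{table}

We now define the stochastic rules. In three rules studied in Ref.\
\cite{Klemm06}, each new vertex $z$ is linked to two distinct old vertices $x$
and $y$. In independent homogeneous attachment (IH) the pair is uniformly
random. In independent preferential attachment (IP), $x$ and $y$ are drawn in
proportion to degree, and both are redrawn if they coincide. In triangle forming
preferential attachment (TP), the stochastic web of Ref.\ \cite{Dorogovtsev01},
they are the ends of a uniformly random edge. More generally, a {\em detour
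rule} is a probability distribution on finitely many pairs of integers $n\ge1$,
$\ell\ge2$. Each step draws a pair $(n,\ell)$ and a uniformly random edge, and
joins the ends of that edge by $n$ new paths of $\ell$ edges each. Rule TP is
the case $(n,\ell)=(1,2)$. We prove the following statements; see also Table
\ref{tab}.

(A) {\em Every detour rule has a nonrandom exponent $\alpha>0$ such that,
almost surely, each of $\hm$, $h_{\max}$ and $\ln\Omega$ is $N^{\alpha+o(1)}$.
Among rules with the same support, $\alpha$ is a continuous function of the
probabilities.}

(B) {\em For each $\gamma\ge3$, detour rules with degree exponent $\gamma$ attain
all $\alpha$ with $0<\alpha\le(\gamma-2)/(\gamma-1)$. Every pair
$(\alpha,\gamma)\in(0,1)\times(2,\infty)$ is attained by a local rule in which
each new vertex is linked to the two ends of an edge.}

(C) {\em For rule TP, $0.623\le\alpha\le0.6275$.}

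(D) {\em For rule TP and every $\epsilon>0$, almost surely
$N^{\alpha-\epsilon}\le\sigma^2\le N^{\alpha+\epsilon}$ for all sizes $N$ outside
a set with $\sum1/N<\infty$, which therefore has density zero.}

(E) {\em Let each step use IH, IP or TP independently with fixed probabilities,
those of IH and IP adding up to $p>0$. For every $\delta>0$ there is $c>0$ such
that $\Prob(\hm\ge cN)\ge1-\delta$ for all large $N$.}

To prove (A) we pass to continuous time and let each edge receive detours at
rate one. The number of edges $M(t)$ is a branching process with mean $e^{bt}$,
where $b=\E[n\ell]$. We use the standard fact that a supercritical branching
process without extinction and with finite variance, divided by its mean, has an
almost surely positive limit \cite{Athreya}. As $M/2\le N\le M+1$, it follows
that $N=e^{bt+o(t)}$.

The subnetworks that grow from the edges present at time $s$ are independent
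copies of the whole process. Take a longest root path at time $s$ and replace
each of its edges by a longest root path of the corresponding subnetwork. For
$m(t)=\E L(t)$ this gives $m(s+t)\ge m(s)m(t)$. By Fekete's lemma,
\begin{equation}\label{eq:lambda}
\lambda=\lim_{t\to\infty}\frac{\ln m(t)}t=\sup_{t>0}\frac{\ln m(t)}t\in(0,b] .
\end{equation}
Supermultiplicativity plays a similar role for increasing subsequences of
separable permutations \cite{Adhikari}.

Since $m(t)\le e^{\lambda t}$ and $L$ is nondecreasing, Markov's inequality and
the Borel--Cantelli lemma give $L\le e^{\lambda t+o(t)}$ almost surely.
Conversely, repeat the replacement at times $s,2s,3s,\dots$ The path lengths form
a Galton--Watson process with offspring number $L(s)\ge1$, so
$\liminf t^{-1}\ln L\ge s^{-1}\ln m(s)$ for each $s$. Thus
$L=e^{\lambda t+o(t)}$.

At a large integer time $t$, a longest root path and the initial edge form a
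cycle. Each edge of the path receives a detour before $t+1$ with probability
$1-1/e$, independently. By Hoeffding's inequality and Borel--Cantelli, at least
half of them do so for all large $t$. Then $\Omega(t+1)\ge2^{L(t)/2}$. Equations
(\ref{eq:entropy}) and (\ref{eq:menger}) now give the scaling in (A), with
\begin{equation}
\alpha=\lambda/b .
\end{equation}

Suppose that each probability in one rule is at most $1+\epsilon$ times that in
a second rule. The first process is obtained by running the second faster by the
factor $1+\epsilon$ and discarding some attachments, together with everything
that grows on them. Discarding cannot increase $L$, so
$\lambda_1\le(1+\epsilon)\lambda_2$. For nearby rules with the same support this
applies in both directions. As $b$ is linear in the probabilities, $\alpha$ is
continuous, and (A) is proved.

For (B) we need the degree distribution. We define $P(k)$ as the large-time
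limit of the expected number of vertices of degree $k$ divided by $\E N$. Degree
exponent $\gamma$ means that $\sum_{j\ge k}P(j)$ lies between two positive
multiples of $k^{1-\gamma}$. Vertices are born at a mean rate proportional to
$e^{bt}$. If $k(a)$ is the degree of a vertex of age $a$, then
\begin{equation}\label{eq:deg}
\sum_{j\ge k}P(j)=\int_0^\infty be^{-ba}\,\Prob(k(a)\ge k)\,da .
\end{equation}
Now $k(a)$ is a branching process with bounded offspring and growth rate
$d=\E n$. Each norm $\|k(a)\|_q=(\E k(a)^q)^{1/q}$, $q\ge1$, is therefore of order
$e^{da}$. Apply Markov's inequality with $q>b/d$ for $a<d^{-1}\ln k$, and the
Paley--Zygmund inequality for $a>d^{-1}\ln k+C$. The integral is seen to be of
order $k^{-b/d}$, so
\begin{equation}\label{eq:gamma}
\gamma=1+b/d .
\end{equation}

Next we bound $\lambda$. Conditioning on the first attachment gives
\begin{equation}\label{eq:back}
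\frac{d}{dt}\E L^q=\E\max(L,S)^q-\E L^q,\quad
S=\max_{i\le n}\sum_{j\le\ell}L_{ij},
\end{equation}
where the $L_{ij}$ are independent copies of $L$. The case $q=1$ shows that
$\lambda\ge\E\ell-1$.

For an upper bound fix $(n,\ell)$. Let $T_1$ be the largest $L_{ij}$, and let
$T_2$ be the maximum over $i$ of the second largest term in the $i$th sum. Then
$S\le T_1+\ell T_2$ and $\Prob(T_1>x)\le n\ell\,\Prob(L>x)$, while
\[
\Prob(T_2>x)\le\min\{1,n\ell^2\Prob(L>x)^2\}\le\ell\sqrt n\,\Prob(L>x).
\]
The right side of Eq.\ (\ref{eq:back}) is at most $\E S^q$. Minkowski's
inequality and $m^q\le\E L^q$ thus yield, for all $q\ge1$,
\begin{equation}\label{eq:small}
\alpha\le\frac1q\,
\frac{\E[n\ell\,(1+\ell n^{-1/(2q)})^q]}{\E[n\ell]} .
\end{equation}

Given $\gamma\ge3$, let $\ell$ have mean $\gamma-1$. Independently of $\ell$, let
$n=K$ with probability $f$ and $n=1$ otherwise. By Eq.\ (\ref{eq:gamma}) the
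degree exponent is $\gamma$ for all $K$ and $f$. At $f=0$ the cycle exponent is
$\alpha_0\ge(\gamma-2)/(\gamma-1)$. Additional parallel detours cannot decrease
$\lambda$, so $\liminf_{f\to0}\alpha\ge\alpha_0$. At $f=1/2$ the bound
(\ref{eq:small}) tends to $1/q$ as $K\to\infty$, and $q$ is arbitrary. By
continuity in $f$, every value in $(0,\alpha_0]$ is attained.

Now let any pair $(\alpha,\gamma)\in(0,1)\times(2,\infty)$ be given. By taking
$\E\ell$ large we find a detour rule with cycle exponent $\alpha$ and
$1+b/d>\gamma$. Then $\rho=b/(\gamma-1)$ satisfies $d<\rho<b$. Call the vertices
and edges produced by this rule {\em ordinary}. We add two kinds of edges on
which nothing grows. First, each detour $x,z_1,\dots,z_{\ell-1},y$ receives the
chords $z_iy$, $i\le\ell-2$. Inserted in the order $z_1,z_2,\dots$, each vertex
then closes a triangle. Second, an ordinary edge acquires {\em ears}, which are
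vertices linked to its two ends only. An edge $e$ with $j_e$ ears gains another
at rate $\rho(j_e+1)$.

The expected number of ears is asymptotically a constant times $e^{bt}$, so
still $N=e^{bt+o(t)}$. A root path is the initial edge, or passes through an
ear, or traverses the subnetworks along one detour, possibly leaving early by a
chord. By induction, the additions at most double $L$. They preserve
2-connectedness and destroy no cycle, so $\alpha$ is unchanged.

The degree of an ordinary vertex is within a constant factor of $\sum_e(j_e+1)$,
summed over its ordinary edges. Each term is a Yule process of rate $\rho$. At
age $a$ the sum has mean at least $e^{\rho a}$. Grouping the edges by time of
birth bounds its $q$-norm by
$C\sum_{0\le i\le a}e^{\rho(a-i)}\|k(i+1)\|_q\le Ce^{\rho a}$, where $k(\cdot)$
counts ordinary edges. Ears have degree two and only change the prefactor in
Eq.\ (\ref{eq:deg}). The degree exponent is thus $1+b/\rho=\gamma$, which
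completes (B).

We turn to rule TP, where $b=2$, and derive two-sided bounds on $\lambda$. They
are a nonlinear analogue of Collatz's bounds on the leading eigenvalue of a
positive matrix \cite{Collatz}. Let $X>0$ be a trial random variable with a
density and an exponentially bounded tail, and let $X',X''$ be independent
copies. For $\theta\ge0$ put
\begin{align*}
U(\theta)&=\int_\theta^\infty\Prob(X\le x)\,\Prob(X'+X''>x)\,dx,\\
V(\theta)&=\E[X;\,X>\theta].
\end{align*}
We claim that
\begin{equation}\label{eq:var}
\lambda_-V\le U\le\lambda_+V\quad\Longrightarrow\quad
\lambda_-\le\lambda\le\lambda_+ .
\end{equation}

Give the edges independent weights $X_e$ distributed as $X$. Let $\Phi$ be the
greatest total weight of a root path at time $t$. For every $y>0$,
\[
m(t)\,\E X\le\E\Phi\le y\,m(t)+e^{2t}\,\E(X-y)_+ .
\]
The choice $y=Ct$ shows that $\E\Phi$ has exponential growth rate $\lambda$. As a
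function of one weight, $\Phi$ equals a constant plus $(X_e-\theta_e)_+$, where
the threshold $\theta_e\ge0$ does not depend on $X_e$. Almost surely, the
heaviest path contains $e$ exactly when $X_e>\theta_e$. A new triangle on $e$ has
the same effect as replacing $X_e$ by $\max(X_e,X'+X'')$. These two observations
give
\[
\E\Phi=\E\sum_eV(\theta_e),\qquad
\frac{d}{dt}\E\Phi=\E\sum_eU(\theta_e),
\]
and (\ref{eq:var}) follows without any knowledge of the thresholds.

We use the trial distribution
\begin{equation}
\Prob(X>x)=(5u-2u^2+u^3)/4,\qquad u=e^{-x},
\end{equation}
whose density $(5u-4u^2+3u^3)/4$ is positive. Convolution gives
\[
16\,\Prob(X'+X''>x)=x(25u+8u^2+3u^3)+12u^2+4u^3 .
\]
Integrating, and now writing $u=e^{-\theta}=1-w$, we get
\begin{align*}
\frac{64}{u^2}\Bigl(U-\frac54V\Bigr)&=
\frac{83}4-\frac{170}9u-\frac{u^2}2-\frac{22}{25}u^3-\frac34u^4\\
&\quad-\theta\Bigl(\frac{13}2+\frac{38}3u+6u^2+\frac25u^3+\frac{u^4}2\Bigr),\\
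\frac{64}{u}V&=\frac{208+16w+16w^2}3+\theta\,(64+16w^2).
\end{align*}
Insert $\theta=\sum_{j\ge1}w^j/j$ and expand $64(U-\frac54V)/u^2=\sum P_jw^j$ and
$64V/u^2=\sum Q_jw^j$ for $0\le w<1$. The first coefficients are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
P_j&-\frac{121}{450}&-\frac{121}{225}&\frac{1079}{150}&-\frac{242}{225}
&-\frac{61}{90}&-\frac{71}{75}\\
Q_j&\frac{208}3&\frac{416}3&176&\frac{640}3&\frac{712}3&\frac{3832}{15}
\end{array}
\]
The $Q_j$ are partial sums of the positive coefficients of $64V/u$, so $Q_j>255$
for $j\ge5$. With $(x)_i=x(x-1)\cdots(x-i+1)$ we have, for $j\ge5$,
\[
-jP_j=\frac{13}2-\frac{38/3}{j-1}+\frac{12}{(j-1)_2}
-\frac{12/5}{(j-1)_3}+\frac{12}{(j-1)_4}.
\]
The right side is positive, below $5$ for $j=5,6$, and below $13/2$ for $j\ge7$.
Hence $-1<P_j<0$ for $j\ge5$.

All coefficients $P_j+0.004\,Q_j$ are positive except at $j=3$. That one exceeds
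$-0.23$ and is outweighed by the one at $j=2$. Thus $U\ge1.246\,V$. In the other
direction, $\sum(0.005\,Q_j-P_j)w^j\ge w^2[G(w)-6.32]$, where
\[
G(w)=\frac{0.615}{w^2}+\frac{1.23}w+2.14w+1.86w^2+\frac{1.17w^3}{1-w}.
\]
This function is convex on $(0,1)$, with $G(0.6)>6.343$ and $|G'(0.6)|<0.001$.
Therefore $G>6.34$ throughout, and $U\le1.255\,V$. By (\ref{eq:var}),
\begin{equation}\label{eq:TP}
0.623\le\alpha_{\rm TP}\le0.6275<\ln2/\ln3 ,
\end{equation}
which is (C).

The proof of (D) uses the recursive structure of TP networks. Once its first
triangle $xyz$ has formed, a network consists of three parts $0,1,2$, grown
afterwards from $xy$, $xz$ and $zy$. Given the time of that triangle, they are
independent TP networks of equal age. Iteration produces a ternary tree whose
leaves are the edges. We call the networks at its inner nodes {\em blocks}, and
denote its height by $D$. A path or cycle {\em crosses} a block if its edges in
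the block form a root path of the block. It then either stays in part $0$ or
takes the detour through parts $1$ and $2$.

Each leaf is replaced by three deeper ones at rate one, so the sum of
$8^{\rm depth}$ over the leaves has mean $e^{23t}$. Consequently
\begin{equation}\label{eq:height}
\E[4^D;\,D>40t]\le2^{-40t}e^{23t}\le e^{-4t},
\end{equation}
and $D=O(t)$ almost surely. Note also that $L\le2^D$.

Let $Z$ be the number of root paths, and let $\mu$ and $v$ be the mean and
variance of their lengths. Then
\begin{equation}\label{eq:compare}
\log_2Z\le D\mu,\qquad \mu\le L\le1+D\log_2Z .
\end{equation}
Indeed, the binary choices at the crossed blocks form a prefix code for root
paths, with at most $D$ bits per edge of the path. This gives the first
inequality. Of the $L-1$ detours taken by a longest path, at least $(L-1)/D$ have
no other below them in the tree. Any subset of these can be cut short, which
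gives the second.

For the lower bound in (D), let $\pi_\nu$ be the fraction of cycles that cross
block $\nu$. A cycle of length $h$ crosses at least $h-3$ blocks, and at least
$(h-3)/D$ of them have no crossed block below. At most two of the $Z_\nu$ root
paths of $\nu$ cross no lower block. Hence
$\sum_\nu2\pi_\nu/Z_\nu\ge(\hm-3)/D$. Exactly one root path has length one, so
$v_\nu\ge(Z_\nu-1)/Z_\nu^2\ge1/(2Z_\nu)$. Given which blocks of a fixed depth are
crossed, and the rest of the cycle, the paths inside them are independent and
uniform. Thus $\sigma^2\ge\sum\pi_\nu v_\nu$, with the sum over that depth.
Adding over depths,
\begin{equation}
\sigma^2\ge\frac{\hm-3}{4D^2}=N^{\alpha+o(1)} .
\end{equation}

The upper bound holds because competing routes rarely carry comparable numbers
of paths. Precisely, for all times and all real $y$,
\begin{equation}\label{eq:anti}
\E[\mu;\ y\le\ln Z\le y+1]\le3 .
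\end{equation}
To see this, let $\phi(x)=\min\{(x-y)_+,2\}$ and estimate the time derivative of
$\E\phi(\ln Z)$ in two ways. Conditioning on the first triangle shows that it
equals $\E\phi(\ln(Z_0+Z_1Z_2))-\E\phi(\ln Z_0)\le2$, with independent copies
$Z_i$ of $Z$. On the other hand, if a fraction $p_e$ of the root paths contains
$e$, a new triangle on $e$ raises $\ln Z$ by $\ln(1+p_e)\in[p_e\ln2,1]$. Since
$\sum_ep_e=\mu$, the derivative is at least $\ln2$ times the left side of
(\ref{eq:anti}). As $2/\ln2<3$, the bound follows.

We first apply it to root paths. The two options at a block $\nu$ have $Z_0$ and
$Z_1Z_2$ paths, of mean lengths $\mu_0$ and $\mu_1+\mu_2$. Label the options
$\pm$ so that $Z_+\ge Z_-$, and put $\Delta=|\ln Z_+-\ln Z_-|$. The fraction of
all root paths that cross $\nu$ is $\psi_\nu(Z_\nu)$, where
$\psi_\nu(z)=Az/(Az+B)$ and $A,B$ depend only on the network outside $\nu$. The
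law of total variance gives
\begin{equation}\label{eq:total}
v=\sum_\nu\psi_\nu(Z_\nu)\frac{Z_+Z_-}{Z_\nu^2}(\mu_+-\mu_-)^2 .
\end{equation}
As $\psi_\nu(z)/z$ decreases, the factor before $(\mu_+-\mu_-)^2$ is at most
$\psi_\nu(Z_+)e^{-\Delta}$. Let $t\ge1$ and $D\le40t$. By Eq.\ (\ref{eq:compare}),
neither of $\mu_\pm$ exceeds the other by more than a factor $Ct^2(1+\Delta)$. The
term of $\nu$ is then at most
\[
Ct^2\,\psi_\nu(Z_+)\mu_+\cdot\mu_-e^{-\Delta/2}.
\]

Bound this expression by its sum over both labelings, and drop the restriction
on $D$. Condition on the time of the first triangle of $\nu$, on the outside of
$\nu$, and on option $+$. Summing (\ref{eq:anti}) over unit intervals shows that
$\mu_-e^{-\Delta/2}$ has conditional mean at most $C$. When option $-$ is the
detour, we do this for each of its two parts with the other held fixed. The
remaining factor obeys $\psi_\nu(Z_+)\mu_+\le\psi_\nu(Z_\nu)L_\nu$.

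A root path can be rerouted along longest paths in all the blocks of one depth
that it crosses, so their $L_\nu$ add up to at most $L$. Hence
$\sum_\nu\psi_\nu(Z_\nu)L_\nu\le DL$. Using Eq.\ (\ref{eq:height}) for the event
$D>40t$, we obtain
\begin{equation}\label{eq:v}
\E v\le1+Ct^2\,\E[DL]\le Ct^3e^{\lambda t}.
\end{equation}

To pass from paths to cycles, fix $0<\epsilon<1/10$ and put $s=\epsilon t$,
$r=t-s$. The edges $e$ present at time $s$, on average $e^{2s}$ in number, carry
independent subnetworks of age $r$. Call a cycle {\em global} if it lies in no
single subnetwork. It then consists of root paths of the subnetworks along a
cycle of the network at time $s$, its {\em skeleton}. The numbers of global cycles
with and without $e$ in the skeleton have the form $A_eZ_e$ and $B_e$, with
$A_e,B_e$ independent of the subnetwork of $e$. Except with probability
exponentially small in $t$, global cycles exist and
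\begin{gather}
\sum_ev_e\le e^{\lambda t+3s},\qquad
\max_eL_e\le e^{\lambda t-s/10},\label{eq:good1}\\
|\ln(A_eZ_e/B_e)|>t^2\quad\text{for all }e.\label{eq:good2}
\end{gather}

The first bound follows from Eq.\ (\ref{eq:v}) and Markov's inequality. For the
second, Eq.\ (\ref{eq:back}) gives $\frac d{dt}\E L^2\le2\E L^2+2e^{2\lambda t}$.
Since $\lambda\ge1.246$, we have $\E L^2\le Ce^{2\lambda t}$, and the bound fails
with probability at most $Ce^{(2.2-2\lambda)s}$. For (\ref{eq:good2}), consider
the root path that takes the detour in every block it crosses. Its length is a
Yule process of rate one, so $\Prob(L_e\le e^{r/2})\le e^{-r/2}$. Equation
(\ref{eq:compare}) gives $\mu\ge(L-1)/D^2$, so with Eq.\ (\ref{eq:height}) we get
$\Prob(\mu_e<e^{r/3})\le Ce^{-r/2}$. By (\ref{eq:anti}), $\ln Z_e$ falls in a
given interval of length $2t^2$ with probability at most $Ct^2e^{-r/3}$. The sum
over $e$ is still exponentially small.

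Assume (\ref{eq:good1}) and (\ref{eq:good2}). Each $e$ lies in the skeleton of a
fraction of the global cycles that is within $e^{-t^2}$ of $0$ or $1$. All but a
fraction $M(s)e^{-t^2}$ of them therefore share one skeleton. The other cycles
number at most $N^{2\max L_e}$, which by (A) is less than $e^{-t^2}\Omega$ for
large $t$. Given the skeleton, the root paths are independent. Thus, for large
$t$,
\[
\sigma^2\le\sum_ev_e+N^2(M(s)+1)e^{-t^2}\le N^{\alpha+2\epsilon}.
\]
The failure probabilities are integrable in $t$, so almost surely the total time
during which $\sigma^2>N^{\alpha+2\epsilon}$ is finite. Given the sequence of
networks, the times spent at the sizes $N$ are independent exponentials with
means $1/(2N-3)$. A sum of such variables is finite only if the sum of their
means is. This proves (D).

Finally we prove (E). We adapt the construction of long paths in randomly
perturbed graphs by Krivelevich et al.\ \cite{Krivelevich} to unbounded degrees,
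and add a count of cycles. At a large size $N$, a vertex of degree $k$ gains an
edge with probability $2/N$ under IH and $k/(2N-3)$ under TP. Under IP the
probability is at most $2k/(3N-5)$, because no vertex holds more than $N-1$ of
the $4N-6$ edge ends. All three are at most $(0.7k+2)/N$. The sum
$Y_N=\sum k^{5/4}$ over the vertices therefore satisfies
$\E Y_{N+1}\le(1+0.9/N)\E Y_N+C$, so $\E Y_N=O(N)$.

Consider the network at size $N_0=\lfloor N/2\rfloor$, and put
$a=\lceil5000/p\rceil$. At most $Y_{N_0}K^{-1/4}$ edges touch a vertex of degree
above $K$. Choose $K$ so that this number is at most $N_0/(4a)$ with probability
at least $1-\delta/2$, and delete these edges from a spanning tree. Components
with fewer than $a$ vertices then hold at most $N_0/2$ vertices. Split each other
component into connected {\em pieces} of between $a$ and $2aK$ vertices. To do so,
root it, repeatedly cut off a minimal branch with at least $a$ vertices, and add
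the remainder to the last piece.

Call two pieces {\em linked} if a later vertex attaches to both. Whatever the
past, each later step selects any given pair of vertices with probability at
least $p/(2N^2)$, since all degrees are at least two. Two disjoint families of
pieces, each covering at least $N_0/20$ vertices, thus remain unlinked with
probability at most $e^{-pN_0/4000}$. There are at most $3^{N_0/a}$ pairs of
families. With probability tending to one, all such pairs are linked.

Take any family covering at least $N_0/4$ vertices, and explore its links by
depth-first search, as in Ref.\ \cite{BenEliezer}. Stop when the finished pieces
first cover $N_0/20$ vertices. The unvisited pieces have no link to these, so
they cover fewer than $N_0/20$. The remaining pieces form a path covering at
least $3N_0/20-2aK$ vertices. Its shortest end segments that cover $N_0/20$
vertices each are linked. For large $N$ this closes a cycle through at least
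$g=N_0/(50aK)$ pieces.

Now keep each piece independently with probability $1/2$. By symmetry, the kept
family covers at least $N_0/4$ vertices with probability at least $1/2$. A given
cycle of $g$ or more pieces survives with probability at most $2^{-g}$. Hence
there are at least $2^{g-1}$ such cycles. The pieces are disjoint and connected,
and different links use different later vertices, so these yield distinct cycles
of the network. With fewer than $2N$ edges, the network has at most $(2e/c)^{cN}$
cycles of length $\le cN$. For small $c$ this is less than $\Omega/2$. Then
$\hm\ge cN/2$, which proves (E).

In summary, both alternatives raised in Ref.\ \cite{Klemm06} occur. Under local
growth the cycle exponent varies continuously, and no relation ties it to the
degree exponent anywhere in $0<\alpha<1$, $2<\gamma<\infty$. The value $\alpha=1$
is universal in the sense that any fraction of independent attachment drives
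rule TP to it. Pure TP growth has a peak of relative width $N^{-\alpha/2+o(1)}$
along a set of sizes of density one, and its exponent lies strictly below that of
its deterministic counterpart. Our arguments do not cover the homogeneous
triangle forming rule of Ref.\ \cite{Klemm06}, whose subnetworks interact through
the degrees of shared vertices. The exact value of $\alpha_{\rm TP}$ also remains
open. The interval (\ref{eq:TP}) contains $5/8$. Is this the exponent, or can a
better trial distribution exclude it?

\end{document}
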